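\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tnab}{\widetilde{\nabla}}
\newcommand{\tR}{\widetilde{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{Universal Lorentzian metrics and irreducible isotropy}
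\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C50; Secondary 53C30, 53B30, 83D05}
\keywords{Universal spacetimes, critical metrics, isotropy irreducible spaces, Ambrose--Singer connections, Kundt metrics}

\begin{abstract}
A metric is universal if every divergence-free symmetric $2$-tensor formed from its curvature and the derivatives of its curvature is a multiple of the metric. We classify the universal Lorentzian metrics in all dimensions, locally on a dense open set. They are gravitational waves, subject to explicit equations, on a space form or on a product of space forms of equal dimension and curvature. We also prove the conjecture of Coley and Hervik on the structure of such metrics, and for this we only assume that all Euler--Lagrange tensors are multiples of the metric. The main step holds in every signature except the neutral one. It extends Bleecker's characterisation of isotropy irreducible spaces to metrics that are neither definite nor defined on a compact manifold.
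\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected smooth semi-Riemannian manifold of dimension $m\ge 3$, with Levi-Civita connection $\nabla$ and curvature tensor $R$. A \emph{natural tensor} is a linear combination, with constant coefficients, of contractions of tensor products of $g,R,\nabla R,\nabla^2R,\ldots$, with the indices in any order. No orientation is used. A natural function $I$ is a \emph{scalar invariant}, and the functional $\int I\vol_g$ has an Euler--Lagrange tensor $\E_I$, which is natural, symmetric and divergence-free. The metric $g$ is
\begin{itemize}
\item \emph{critical} if every $\E_I$ is a multiple of $g$, and
\item \emph{universal} if every natural symmetric $2$-tensor whose divergence vanishes on $(M,g)$ is a multiple of $g$.
\end{itemize}
Universal metrics are critical, and a critical metric solves the vacuum equations of every such Lagrangian theory of gravity once the cosmological constant is adjusted. The first notion goes back to \cite{Bl}, the second to \cite{CGHP,HPP14}.

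The obvious source of universal metrics is a large isotropy group: if a Riemannian homogeneous space has irreducible isotropy, then its metric is the only invariant symmetric $2$-tensor up to scale. On closed manifolds nothing else occurs.

\begin{theorem}[Bleecker \cite{Bl}]
A closed Riemannian manifold is critical if and only if it is locally isometric to a homogeneous space with irreducible isotropy group.
\end{theorem}

The isotropy group may be disconnected, so products of equal spheres are included. In Lorentzian signature, irreducible isotropy forces constant curvature by a theorem of Zeghib \cite{Ze}. Greenwood and Leistner \cite{GL} replaced irreducibility by indecomposability of the holonomy of an Ambrose--Singer connection, and they found that for $m\ge4$ this adds only plane waves. Bleecker's theorem suggests another way of weakening irreducibility, one that does not presuppose any isometries: to ask for the critical and the universal Lorentzian metrics. Plane waves appear here too, since the Ricci-flat ones are universal. This is the reason for their role in string theory \cite{Gu,HS}.

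To say what is expected in general we need some terminology. For a null line $L\subset T_xM$, give $L\subset L^\perp\subset T_xM$ the degrees $-1,0,1$ and extend this filtration multiplicatively to all tensors. The degree of a tensor is its \emph{boost order}, or simply its \emph{order}. A \emph{Kundt function} is a function $u$ whose gradient $\xi$ is null and nowhere zero and whose level sets are totally geodesic. A metric is \emph{degenerate Kundt} \cite{CHPP} if it has a Kundt function such that all $\nabla^jR$ have order $\le0$ with respect to $\R\xi$.

\begin{conjecture}[Coley \& Hervik \cite{CH}]\label{conj}
A universal Lorentzian metric has constant scalar invariants and is degenerate Kundt. Its scalar invariants are those of a homogeneous Lorentzian space with boost invariant curvature, and also those of an isotropy irreducible Riemannian space.
\end{conjecture}

We prove this conjecture, with the Kundt property understood locally on a dense open set, and we determine the homogeneous spaces that occur. Let $X(\kappa,d,k)$ be the product of one Lorentzian and $k-1$ Riemannian space forms, all of dimension $d\ge2$ and curvature $\kappa$. If $\kappa=0$ we require $k=1$.

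\begin{theorem}\label{thmA}
Let $(M,g)$ be a critical Lorentzian manifold. Then there are $\kappa$, $d$ and $k$ with $m=dk$ such that:
\begin{enumerate}
\item The scalar invariants of $g$ are those of $X(\kappa,d,k)$, and hence those of the isotropy irreducible Riemannian space $\R^m$, $(S^d)^k$ or $(\mathbb H^d)^k$.
\item At every point there is a null line for which $R$ differs from the curvature tensor of $X(\kappa,d,k)$ by a tensor of negative order, and for which all $\nabla^jR$ with $j\ge1$ have negative order.
\item Every point of a dense open set has a degenerate Kundt neighbourhood.
\end{enumerate}
In particular, if $m$ is prime, then the Weyl tensor has negative order, i.e.~it is of type III, N or O.
\end{theorem}

This leads to a classification. Let $R_\kappa$ be the curvature tensor of constant curvature $\kappa$. By a \emph{$\kappa$-wave} we mean a Lorentzian Einstein manifold of dimension $\ge2$ with a Kundt function $u$ for which $W=R-R_\kappa$ has negative order. Then $W$ is the Weyl tensor, and we set
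\[
(\Phi_0)_{ab}=W_{acde}W_b{}^{cde},\qquad (\Phi_2)_{ab}=\nabla_aW_{cdef}\nabla_bW^{cdef}.
\]

\begin{theorem}\label{thmB}
For a Lorentzian manifold $(M,g)$ the following are equivalent.
\begin{enumerate}
\item $g$ is universal.
\item Every natural symmetric $2$-tensor is a constant multiple of $g$.
\item There are $\kappa,d,k$ as above such that every point of a dense open set has a neighbourhood $M_1\times\dots\times M_k$, $\dim M_i=d$, on which
\begin{equation}\label{form}
g=g_1+f\,\dd u^2+g_2+\dots+g_k .
\end{equation}
Here $(M_1,g_1,u)$ is a $\kappa$-wave with $\Phi_0=\Phi_2=0$, the metrics $g_2,\dots,g_k$ are Riemannian of constant curvature $\kappa$, and $f$ is a function on the product, zero if $k=1$, with
\begin{equation}\label{feq}
\xi(f)=0,\qquad (\Box_1-2\kappa)(f\,\dd u^2)=0,\qquad \sum_{i=2}^k\Delta_i^{\,j}f=0\quad(1\le j<k),
\end{equation}
where $\Box_1$ and $\Delta_i$ denote the operators $\nabla^c\nabla_c$ of the factors.
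\end{enumerate}
If $g$ is critical and if $m=4$ or $k=1$ in Theorem~\ref{thmA}, for example if $m$ is prime, then $g$ has these properties.
\end{theorem}

For $k\ge2$ and $m>4$ we do not decide whether critical implies universal. One may also define universality by means of the tensors that are divergence-free for \emph{all} metrics. This notion lies between our two, so Theorem~\ref{thmA} and the last statement of Theorem~\ref{thmB} apply to it.

The closest earlier results concern special algebraic types or dimensions.
\begin{enumerate}
\item Universal metrics have constant scalar invariants, and a metric of Weyl type N is universal if and only if it is Einstein and Kundt \cite{HPP14}.
\item Sufficient conditions for type III, in terms of $\Phi_0$ and $\Phi_2$, were found in \cite{HPP14,HPP17,KMPP}.
\item Examples of type II exist in all composite dimensions, and there are none in dimension five \cite{HMPP}. These examples have the form \eqref{form}, with equations of the kind \eqref{feq}. The other prime dimensions were left open.
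\item In dimension four, universal metrics are algebraically special and Kundt \cite{HPP17}.
\end{enumerate}
Thus the implication from (3) to (1) in Theorem~\ref{thmB} builds on known constructions. Our main contribution is the converse, which needs no assumption on the algebraic type or the dimension. It rests on the following extension of Bleecker's theorem.

\begin{theorem}\label{thmC}
Let $(M,g)$ be critical of signature $(r,s)$ with $r\neq s$. Then the scalar invariants of $g$ are those of a flat metric or of $c\,g'$, where $c\in\R\setminus\{0\}$ and $(M',g')$ is a compact isotropy irreducible Riemannian space. Moreover, every trace-free natural symmetric $2$-tensor is nilpotent.
\end{theorem}

A critical metric need not be locally homogeneous. However, we show in Section~\ref{ASsec} that it has a connection which satisfies the Ambrose--Singer equations up to tensors that no scalar invariant can detect. This yields an infinitesimal model, and \emph{all} invariant metrics of the model turn out to be critical. Such models are determined in Section~\ref{algsec}. In the rest of Section~\ref{mainsec} we return from the model to the metric.

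\section{Preliminaries}

\subsection{Critical metrics}
We raise and lower indices with the metric, and $\langle.,.\rangle$ denotes the complete contraction of two tensors of the same rank. If $g$ is critical, then $\E_I$ is a \emph{constant} multiple of $g$ because it is divergence-free. Taking $I=\scal$ shows that $g$ is Einstein. The first lemma is due to \cite{HPP14}; we give a short proof.

\begin{lemma}\label{csi}
The scalar invariants of a critical metric are constant.
\end{lemma}
\begin{proof}
Let $D_I$ be the linearisation of $I$ at $g$. For a polynomial $\psi$ we have $\E_{\psi(I)}=D_I^*(\psi'(I))+\frac12\psi(I)g$. If $I(x)\ne I(y)$, choose $\psi$ such that $\psi-1$ vanishes to high order at $I(x)$ and $\psi$ vanishes to high order at $I(y)$. Then $\E_{\psi(I)}$ equals $\frac12g$ at $x$ and $0$ at $y$, a contradiction.
\end{proof}

The second lemma uses what is known in physics as a field redefinition.

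\begin{lemma}\label{redef}
Let $g$ be critical and $T$ a natural symmetric $2$-tensor. Then $g_t=g+tT$ is critical wherever it is non-degenerate. The same holds for holomorphic metrics and complex coefficients.
\end{lemma}
\begin{proof}
For a scalar invariant $I$ there are scalar invariants $I_j$ such that $I(g_t)\vol_{g_t}=\sum_jt^jI_j(g)\vol_g$ as formal power series, for every metric $g$. Let $D$ be the linearisation of $T$. Varying both sides gives, with Euler--Lagrange tensors written contravariantly,
\[
(1+tD^*)\big(\E_I(g_t)\vol_{g_t}\big)=\sum_jt^j\E_{I_j}(g)\vol_g=c_I(t)\,g^{-1}\vol_g ,
\]
where $c_I$ is a power series with constant coefficients. For $I=1$ we have $\E_1(g_t)=\frac12g_t^{-1}$ and $c_1(0)=\frac12$. Since $1+tD^*$ is injective on formal power series, $\E_I(g_t)=(c_I/c_1)\,\E_1(g_t)$. At each point the trace-free part of $\E_I(g_t)$ is rational in $t$, so it vanishes identically. Only identities between differential polynomials were used, so the proof applies to holomorphic metrics.
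\end{proof}

We will need the linearisation of the Ricci tensor,
\begin{equation}\label{dric}
2\,\delta\!\Ric(h)_{ab}=\nabla^c\nabla_ah_{bc}+\nabla^c\nabla_bh_{ac}-\Box h_{ab}-\nabla_a\nabla_b\tr h .
\end{equation}
Let $\mathring R$ be the action of $R$ on symmetric $2$-tensors, with $\mathring Rg=\Ric$. If $\Ric=\lambda g$ and $h$ is trace-free and divergence-free, then \eqref{dric} becomes
\begin{equation}\label{dricTT}
\delta\!\Ric(h)-\lambda h=-\tfrac12\Box h-\mathring Rh .
\end{equation}

\subsection{Boost weights}
Let $V$ be Minkowski space with a Witt basis $(e_-,e_1,\dots,e_n,e_+)$. Thus $e_\pm$ are null, $\langle e_-,e_+\rangle=1$, and the $e_i$ are an orthonormal basis of $V_0=\{e_-,e_+\}^\perp$. Let $E\in\so(V)$ act as $-1,0,1$ on $L=\R e_-$, $V_0$, $\R e_+$. Its eigenvalues on tensors are the \emph{weights}, and in particular $\so(V)=\so_-\oplus\so_0\oplus\so_+$. A tensor has order $\le s$ with respect to $L$ if and only if it has no components of weight $>s$. We use the following facts.
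\begin{enumerate}
\item[(B1)] Orders add under tensor products. They are not increased by contractions or by inserting a vector from $L^\perp$.
\item[(B2)] A tensor of rank $r$ and order $<-r$ is zero. A $2$-tensor of negative order has the form $e_-\otimes p+q\otimes e_-+y\,e_-\otimes e_-$ with $p,q\in V_0$, and $p=q=0$ if its order is $\le-2$.
\item[(B3)] A non-zero $\nu\in\so_+$ is injective on tensors of a given negative weight. Indeed, $\nu$ and $2E$ belong to an $\mathfrak{sl}_2$-triple.
\item[(B4)] A tensor of order $\le0$ for two different null lines $L,L'$ is annihilated by the boost $L\wedge L'\subset\so(V)$. To see this, take $e_+\in L'$.
\end{enumerate}

\subsection{Waves}
The metric $2\,\dd u\,\dd w+(Kw^2+c)\,\dd u^2$ has constant curvature $K$. By the curvature formulae for warped products,
\begin{equation}\label{spaceform}
\gamma+\varphi^2\big(2\,\dd u\,\dd w+(Kw^2+c)\,\dd u^2\big)
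\end{equation}
has constant curvature $\kappa$ if and only if the Riemannian metric $\gamma$ has constant curvature $\kappa$, $\nabla\dd\varphi=-\kappa\varphi\gamma$, and $K=|\dd\varphi|^2+\kappa\varphi^2$. In particular, Lorentzian space forms locally have Kundt functions. The next lemma is essentially known \cite{HPP14}. We prove it by a boost limit, as in \cite{HHY}.

\begin{lemma}\label{wave}
Let $(M_1,g_1,u)$ be a $\kappa$-wave and $h=f\,\dd u^2$ with $\xi(f)=0$. Then all $\nabla^jW$ have order $\le-1$ and all $\nabla^jh$ have order $\le-2$. The tensor $h$ is trace-free and divergence-free, and $g_1+h$ is Einstein if and only if $\Box h=2\kappa h$.
\end{lemma}
\begin{proof}
In coordinates $(u,v,x^i)$ with $\xi=\partial_v$ we have $g_1=2\,\dd u\,(\dd v+a\,\dd u+b_i\,\dd x^i)+\gamma_{ij}(u,x)\,\dd x^i\dd x^j$ and $\nabla\dd u=\dd u\,(\partial_va\,\dd u+\partial_vb_i\,\dd x^i)$. This gives $R(\xi,\partial_i)\xi=\frac12\partial_v^2b_i\,\xi$, which vanishes as $W$ has negative order. Hence $\alpha=\partial_vb_i\,\dd x^i$ is independent of $v$, and then, in a Witt basis with $e_-=\xi$,
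\[
0=R(\partial_i,\partial_j)\xi=\tfrac12\dd\alpha(\partial_i,\partial_j)\,\xi,\qquad
\kappa=\langle R(\xi,e_+)\xi,e_+\rangle=\partial_v^2a-\tfrac14|\alpha|^2 .
\]
So $\sigma=\partial_v^2a$ is independent of $v$, and for fixed $u$ we can write $\alpha=-2\,\dd\log\varphi$. The metric is polynomial in $v$, and we extend it to all $v\in\R$.

Let $\phi_\epsilon(u,v,x)=(u_0+\epsilon u,v_0+v/\epsilon,x)$. A tensor $T$ has order $\le-s$ at $(u_0,v_0,x)$ if and only if $\phi_\epsilon^*T=O(\epsilon^s)$ at $(0,0,x)$. The family $\phi_\epsilon^*g_1$ extends smoothly to $\epsilon=0$, with limit
\[
2\,\dd u\,(\dd v+\tfrac12\sigma v^2\dd u+v\alpha)+\gamma=\gamma+\varphi^2(2\,\dd u\,\dd w+Kw^2\dd u^2).
\]
Here $\sigma,\alpha,\gamma$ are taken at $u_0$, and $v=\varphi^2w$, $K=\sigma\varphi^2$. The limit has curvature $R_\kappa$ along $u=w=0$, where its $2$-jet does not involve derivatives of $K$. Therefore the three conditions after \eqref{spaceform} hold. They imply that $K$ is constant, so the limit has constant curvature everywhere. Hence $\phi_\epsilon^*W=O(\epsilon)$ and $\phi_\epsilon^*h=O(\epsilon^2)$, together with all derivatives. This proves the bounds. By (B2), the trace and the divergence of $h$ vanish, and so do $\mathring Wh$ and the terms of $\Ric(g_1+h)$ that are non-linear in $h$. Now apply \eqref{dricTT} with $\mathring Rh=-\kappa h$.
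\end{proof}

\section{Algebraic results}\label{algsec}

\subsection{Closed orbits and negligible tensors}\label{orbitsec}
Let $g$ have any signature. Fix $x\in M$ and set $V=T_xM$, $\OO=\mathrm O(V_\C)$ and $\rho_j=(R,\dots,\nabla^jR)|_x$. We call $\rho=(\rho_j)_j$ the \emph{curvature jet}. By Weyl's theorem \cite{We}, the natural tensors with complex coefficients are the $\OO$-equivariant polynomial maps of the $\rho_j$. We use the following standard facts \cite{PV}. Invariant polynomials separate closed orbits. The stabiliser of a point with closed orbit is reductive. An equivariant morphism from a closed orbit to a module extends to an equivariant polynomial map. Every $\OO$-module embeds in a sum of tensor powers of $V_\C$.

\begin{lemma}\label{limit}
There is a sequence $\rho^0=(\rho^0_j)_j$, compatible with the truncation maps, such that $\rho_j^0\in\overline{\OO\rho_j}$ for all $j$ and $\OO\rho_j^0$ is closed for all large $j$.
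\end{lemma}
\begin{proof}
Let $B$ be the union of the coordinate rings of the $\overline{\OO\rho_j}$, and let $J$ be maximal among its proper $\OO$-invariant ideals. As $B$ has countable dimension, a maximal ideal containing $J$ has residue field $\C$. It thus defines a compatible sequence $\rho^0$ on whose orbit $J$ vanishes. Fix $j$ so large that the stabilisers of the $\rho^0_i$ agree for $i\ge j$. The ideal of $Y=\overline{\OO\rho_j^0}\setminus\OO\rho_j^0$ is invariant and not contained in $J$, so together with $J$ it generates $B$. Hence, for large $i$, no point of $\overline{\OO\rho_i^0}$ lies over $Y$. This closure then contains no orbit of smaller dimension, so $\OO\rho^0_i$ is closed.
\end{proof}

We call $\rho^0$ a \emph{limit jet}. Its stabiliser $H\subset\OO$ is reductive, with Lie algebra $\h$. For a natural tensor $N$ write $N^0=N(\rho^0)$. By the facts above,
\begin{equation}\label{surj}
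\text{every $H$-invariant tensor equals $N^0$ for some natural tensor $N$.}
\end{equation}
Now assume that the scalar invariants are constant. Call a natural tensor $N$ \emph{negligible} if $\langle N,N'\rangle=0$ on $M$ for all natural $N'$. Since $\langle.,.\rangle$ is non-degenerate on $H$-invariant tensors, \eqref{surj} shows that $N$ is negligible if and only if $N^0=0$. So the negligible tensors form an ideal that is closed under contractions, and a negligible endomorphism is nilpotent.

In Lorentzian signature, call a null line \emph{aligned} for a jet if all members of the jet have order $\le0$ with respect to it. The following is a form of Hervik's alignment theorem \cite{He}.

\begin{lemma}\label{lorlimit}
Let $g$ be Lorentzian. If $\rho$ has no aligned line, then $\rho$ is a limit jet, and its stabiliser in $\mathrm O(V)$ is compact. If $L$ is aligned, then the weight zero part of $\rho$, in any Witt basis with $e_-\in L$, is a limit jet. In this case every natural tensor $N$ has order $\le0$ at $x$, with weight zero part $N^0$.
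\end{lemma}
\begin{proof}
Use the Hermitian product $(.,.)$ for which a Witt basis is orthonormal. By \cite{KN}, an $\OO$-orbit is closed if the norm has a critical point on it. A real tensor $T$ is such a point if $(A\cdot T,T)=0$ for all $A\in\so(V)$. This holds if $T$ has weight zero, because $\so_\pm$ shift weights, $E\cdot T=0$, and $\so(V_0)$ acts skew-symmetrically. In the aligned case the weight zero part of $\rho$ is $\lim_{t\to\infty}\exp(tE)\rho$, and the claims follow.

If no line is aligned for $\rho$, then by compactness none is aligned for $\rho_j$ when $j$ is large. In that case $a\mapsto a\rho_j$ is proper on $\mathrm O(V)$. Otherwise, by the Cartan decomposition, some sequence $\exp(t_iE)a_i\rho_j$ with $t_i\to\infty$ and $a_i\to a$ would be bounded, and $a\rho_j$ would have order $\le0$. So the stabiliser is compact, and the norm has a minimum on the real orbit.
\end{proof}

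\subsection{Homogeneous spaces whose invariant metrics are all critical}\label{modelsec}
Let $H\subset\OO$ be reductive. By a \emph{model} we mean a complex Lie algebra $\g=\h\oplus V_\C$ on which $H$ acts by automorphisms, and whose bracket extends the bracket of $\h$ and its action on $V_\C$. Let $\Q$ be the set of non-degenerate $H$-invariant symmetric bilinear forms on $\g/\h=V_\C$. It is Zariski open in a vector space and hence connected. Each $q\in\Q$ defines an invariant holomorphic metric, also denoted by $q$, on the local homogeneous space $M^0$ of the pair $(\g,\h)$.

\begin{proposition}\label{modelprop}
If every $q\in\Q$ is critical, then one of the following holds.
\begin{enumerate}
\item[(a)] Every $q\in\Q$ has the scalar invariants of a metric of constant curvature.
\item[(b)] $\g$ is semisimple and $\Q=\C^*q_0$, where $q_0$ is induced by the Killing form and is the complexification of the metric of a compact isotropy irreducible Riemannian space.
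\end{enumerate}
\end{proposition}
\begin{proof}
It suffices to consider scalar invariants with $I(cq)=c^{-w}I(q)$ for an integer $w>0$. The linear form $\theta=\tr\circ\ad$ is $H$-invariant and vanishes on $\h$.

\emph{Case 1: $\theta\ne0$.} There is an $H$-fixed vector on which $\theta$ does not vanish, so $\theta$ is non-null for all $q$ in a dense subset of $\Q$. Fix such a $q$, and let $X$ be a unit normal of $\mathfrak n=V_\C\cap\ker\theta$. Then $X$ is $H$-fixed, and $-\ad X$ induces an endomorphism $D$ of $\mathfrak n\simeq\ker\theta/\h$ with $\tr D\ne0$. For every $s\neq0$ and every non-degenerate $H$-invariant symmetric form $\gamma$ on $\mathfrak n$, the orthogonal sum of $\gamma$ and the form with $\langle X,X\rangle=1/s$ lies in $\Q$. Its metric is $s^{-1}\dd t^2+\gamma_t$, where $\gamma_t=\exp(tD)^*\gamma$ is regarded as an invariant metric on the local homogeneous space of $(\ker\theta,\h)$.

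At $t=0$ the endomorphism $\frac12\gamma_t^{-1}\dot\gamma_t$ equals $\Sigma=\frac12(D+D^*)$, and its derivative is $\frac12[D^*,D]$. So the normal and tangential parts of the Ricci endomorphism are
\[
-s\tr\Sigma^2\qquad\text{and}\qquad \Ric_\gamma-s\big(\tfrac12[D^*,D]+(\tr D)\Sigma\big).
\]
As the metric is Einstein for all $s$,
\begin{equation}\label{Deq}
\tfrac12[D^*,D]+(\tr D)\Sigma=(\tr\Sigma^2)\Id .
\end{equation}
Taking the trace shows that $\tr\Sigma^2$, and hence $\tr DD^*$, does not depend on $\gamma$. The derivative of $\tr DD^*$ in the direction $\gamma(B.,.)$ is $\tr([D,D^*]B)$. It vanishes for all self-adjoint $H$-invariant $B$, so $[D,D^*]=0$. Now \eqref{Deq} gives $\Sigma=a\Id$ with $a\ne0$, and therefore
\[
q=\dd t^2+\mathrm e^{2at}\gamma,\qquad \gamma=q|_{\mathfrak n}.
\]
In an adapted orthonormal frame, the components of the $\nabla^jR$ of such a warped product are polynomials in $\mathrm e^{-at}$, and their constant terms are the components obtained for flat $\gamma$. By homogeneity $I(q)$ is independent of $t$, so it has the same value as for constant curvature $-a^2$. Thus $I(q)=c_I\scal(q)^w$, where $c_I$ is the constant for space forms. By continuity this holds on all of $\Q$, which is (a).

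\emph{Case 2: $\theta=0$.} An invariant vector field $Y$ has divergence $\pm\theta(Y)=0$. The derivative of $I$ at $q$ in an invariant trace-free direction $h$ is $\langle\E_I,h\rangle+\dv Y$, where $Y$ is built from $q$ and $h$ and hence invariant. So this derivative vanishes, and
\begin{equation}\label{det}
I(q)^m(\det q)^w\quad\text{is constant on }\Q .
\end{equation}

Suppose first that $\g$ is not semisimple. Then it has an $H$-invariant abelian ideal $\mathfrak a\ne0$. The ideal $\mathfrak a\cap\h$ of $\h$ acts nilpotently on $V_\C$, so it is zero. Choose an $H$-invariant decomposition $\g=\h\oplus\mathfrak a\oplus\mathfrak m$, and let $\delta_s$ be multiplication by $s$ on $\mathfrak a$ and the identity on $\h\oplus\mathfrak m$. The metric $\delta_s^*q$ is isometric to the metric defined by $q$ and the bracket $\delta_s[\delta_s^{-1}.,\delta_s^{-1}.]$. This bracket is polynomial in $s$, because $\mathfrak a$ is an abelian ideal, and so is $I(\delta_s^*q)$. By \eqref{det}, $I(\delta_s^*q)^m=s^{-2w\dim\mathfrak a}I(q)^m$. Hence $I(q)=0$, and (a) holds.

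Finally let $\g$ be semisimple. A maximal compact subgroup $K\subset H$ preserves a compact real form $\mathfrak u$ of $\g$, and then its Lie algebra $\mathfrak k$ lies in $\mathfrak u$. The negative of the Killing form induces a Riemannian metric of positive scalar curvature on $M'=(\mathrm{Int}(\mathfrak u)K)/K$, see \cite[Chapter 7]{Be}. Let $q_0\in\Q$ be its complexification. If $\mathfrak u/\mathfrak k$ had a $K$-invariant subspace of dimension $0<l<m$, we could multiply $q_0$ by $s$ on this subspace. By \eqref{det} the scalar curvature would be a non-zero multiple of $s^{-l/m}$, although it is rational in $s$. So $K$ is irreducible, which gives (b).
\end{proof}

\subsection{Tensors that are quadratic in the Weyl tensor}
The implication from (a) to (b) below should be credited to \cite{HPP14,HPP17,KMPP}. Our proof uses polarisation vectors, as in computations of scattering amplitudes, and also gives the implication from (c) to (a).

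\begin{proposition}\label{weylprop}
Let $g$ be a Lorentzian Einstein metric and $W=R-R_\kappa$. Assume that at each point there is a null line for which all $\nabla^jW$ have negative order. Then the following are equivalent.
\begin{enumerate}
\item[(a)] $\Phi_0=\Phi_2=0$.
\item[(b)] Every contraction of rank $\le2$ of a non-empty product of tensors $\nabla^jW$ vanishes.
\item[(c)] $g$ is critical.
\end{enumerate}
\end{proposition}
\begin{proof}
In dimension $\le3$ we have $W=0$, so assume that the dimension is at least $4$. A \emph{term of degree $r$} is a contraction of a product of metrics and of $r$ factors $\nabla^jW$. By (B2), terms of rank $\le2$ vanish if $r\ge3$, and terms of rank $\le1$ vanish if $r=2$. Terms of rank $2$ and degree $2$ are symmetric.

Let $\mathcal W_j$ be the space of totally trace-free tensors of rank $j+4$ that are symmetric in the first $j$ indices, are curvature tensors in the last four, and satisfy the second Bianchi identity. By the Ricci and Bianchi identities and the Einstein equation, $\nabla^jW$ satisfies these linear conditions up to terms of degree one with fewer derivatives and terms of higher degree. By complete reducibility, it differs by such terms from an element of $\mathcal W_j$. Induction on $j$ shows that every term of degree one and rank $\le2$ is a sum of terms of higher degree. So we only have to consider terms of rank $2$ and degree $2$.

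The complexification of $\mathcal W_j$ is the irreducible $\OO$-module with Young diagram $(j+2,2)$, see \cite{We,FKWC}. Hence it is spanned by the tensors $p^{\otimes j}\otimes F\otimes F$, where $F=p\otimes\varepsilon-\varepsilon\otimes p$ and $p,\varepsilon$ span a totally null plane. The \emph{symbol} of a term is its value on two such tensors, given by $(p,F)$ and $(p',F')$. A sum of terms with a fixed number of derivatives and with symbol zero is a sum of terms with fewer derivatives. With $s=\langle p,p'\rangle$ and $A=\langle F,F'\rangle$, direct calculation gives
\begin{gather}
Fp=0,\qquad F^2=0,\qquad FF'F=-\tfrac12AF,\qquad FF'p=-\tfrac12Ap,\notag\\
Fp'\otimes F'p=-sFF'-\tfrac12A\,p\otimes p',\label{symb}
\end{gather}
and the same with the primes exchanged. A non-zero symbol is a product of cycles and chains in which $F$ and $F'$ alternate, where the chains end in $p$, $p'$ or a free index. It contains $F$ and $F'$ twice each. So these identities reduce every symbol to a combination of powers of $s$ times
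\[
A^2g,\qquad A^2\,p\otimes p,\qquad A^2\,p'\otimes p',\qquad A^2\,p\otimes p',\qquad A\,FF'
\]
and their transposes. The last two are the symbols of $\Phi_2$ and $-\Phi_0$. The symbols $A^2g$, $A^2(p+p')\otimes p$ and $A^2(p+p')\otimes p'$ belong to $\langle W,W\rangle g$ and to derivatives of terms of rank one, all of which vanish. Multiplying a symbol by $s$ corresponds to applying $\frac12\Box$. Consequently, every term without derivatives is a multiple of $\Phi_0$. If $\Phi_0=0$, every term with two derivatives is a multiple of $\Phi_2$. If also $\Phi_2=0$, then all terms vanish, by induction on the number of derivatives.

Thus (a) implies (b). Substituting $R=R_\kappa+W$ shows that (b) implies (c). Assume (c). For an Einstein metric, the trace-free part of the Euler--Lagrange tensor of $|R|^2-4|\Ric|^2+\scal^2$ is a non-zero multiple of that of $\Phi_0$. So $\Phi_0=0$. Next let $I$ be the trace of the cube of $R-R_\kappa$, acting on $2$-forms, with $\kappa$ fixed. Up to terms of degree $\ge2$ without derivatives, which vanish, $\E_I$ is a non-zero multiple of $\nabla^c\nabla^d(W_{acef}W_{bd}{}^{ef})$. This tensor has symbol $A\,Fp'\otimes F'p$, so by \eqref{symb} it equals $-\frac12\Phi_2$. As $\Phi_2$ is trace-free, it vanishes.
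\end{proof}

\section{Critical and universal metrics}\label{mainsec}

\subsection{Ambrose--Singer connections up to negligible tensors}\label{ASsec}
In this subsection $g$ is critical and its signature is not neutral. By Lemma~\ref{csi} we can use the notions of Section~\ref{orbitsec}. We write $\equiv$ for equality up to negligible tensors.

\begin{proposition}\label{derprop}
The covariant derivative of a negligible tensor is negligible.
\end{proposition}
\begin{proof}
Let $\mathcal A$ be the algebra of real natural endomorphisms modulo the negligible ones. It is semisimple, since its complexification is $\mathrm{End}_H(V_\C)$. If $X$ is a negligible vector field and $B$ a natural endomorphism, then $BX$ is negligible and $\nabla(BX)\equiv B\circ\nabla X$. So the classes of the endomorphisms $\nabla X$ form a left ideal of $\mathcal A$. Suppose that it is not zero. Then it contains a non-zero idempotent, so we can choose $X$ such that $A=\nabla X$ satisfies $A^2\equiv A\not\equiv0$. In particular $\tr A\ge1$.

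For every self-adjoint natural $B$ the function $\langle BX,X\rangle$ is negligible and hence zero. Differentiating twice gives $A^*BA\equiv0$. In particular $A^*A\equiv0$, and $\tr(AA^*B)=0$ for all such $B$, so $AA^*\equiv0$. For $h=X\otimes X$, formula \eqref{dric} now gives
\[
2\,\delta\!\Ric(h)\equiv(\tr A)(A+A^*)+A^2+A^{*2}-2AA^*\equiv(1+\tr A)(A+A^*).
\]
By Lemma~\ref{redef} the metrics $g+th$ are Einstein, so $A+A^*\equiv c\Id$ for a constant $c$. Multiplying by $A$ on the right shows that $c=1$. Hence the real skew-adjoint endomorphism $J=A-A^*$ satisfies $J^2\equiv\Id$. Its eigenvalues are therefore $\pm1$, and its two generalised eigenspaces are totally null. So the signature is neutral, a contradiction.

We have shown in particular that negligible vector fields are divergence-free. If $N$ is negligible and $N'$ is natural with one more index, then $\langle\nabla N,N'\rangle=\dv X-\langle N,\dv N'\rangle$, where $X$ is the contraction of $N'$ with $N$. Both terms vanish.
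\end{proof}

We can now imitate the classical construction of an infinitesimal model \cite{No,AS,Si}; see also \cite[Section 2]{GL}.

\begin{proposition}\label{ASprop}
There is an $H$-invariant $S\in V_\C^*\otimes\h^\perp$, where $\h^\perp\subset\so(V_\C)$, such that
\begin{equation}\label{Seq}
(\nabla N)^0(X,\ldots)=S(X)\cdot N^0
\end{equation}
for all natural $N$ and all $X\in V_\C$. Moreover, there is a model $\g=\h\oplus V_\C$ for which the metric $g|_x\in\Q$ has curvature jet $\rho^0$. Every $q\in\Q$ is critical.
\end{proposition}
\begin{proof}
Let $j$ be large, and let $\dot\rho_j$ be obtained by inserting $X$ into the first slots of $((\nabla R)^0,\dots,(\nabla^{j+1}R)^0)$. By the Leibniz rule, the left side of \eqref{Seq} is the derivative of the polynomial map $N$ at $\rho_j^0$ in the direction $\dot\rho_j$. The ideal of the closed orbit $\OO\rho^0_j$ is spanned by the components of the natural tensors with $N^0=0$. So Proposition~\ref{derprop} shows that $\dot\rho_j$ is tangent to the orbit. Hence $\dot\rho_j=S(X)\cdot\rho^0_j$ for a unique $S(X)\in\h^\perp$. By uniqueness $S$ is linear, $H$-invariant and independent of $j$, and \eqref{Seq} follows from the equivariance of $N$.

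By \eqref{surj} there is a natural section $\widehat S$ of $T^*M\otimes\so(TM)\otimes\C$ with $\widehat S^0=S$. Then $\tnab=\nabla-\widehat S$ is a metric connection on $TM\otimes\C$, and $\tnab N\equiv0$ for all natural $N$. Its torsion $\tau$ and curvature $\tR$ are natural, so
\[
\tnab g=0,\qquad\tnab\tau\equiv0,\qquad\tnab\tR\equiv0 .
\]
The Ricci identity shows that $\tR^0(X,Y)$ annihilates all $N^0$, so it lies in $\h$. The two Bianchi identities of $\tnab$ hold for $\tau^0$ and $\tR^0$ without their derivative terms. Together with $H$-invariance, they are the Jacobi identity for the bracket
\[
[X,Y]=-\tR^0(X,Y)-\tau^0(X,Y),\qquad X,Y\in V_\C .
\]
This defines the model. The canonical connection of $M^0$ has torsion $\tau^0$ and curvature $\tR^0$, so it differs by $S$ from the Levi-Civita connection of $g|_x$. The formula that relates the curvatures of two connections shows that $M^0$ has curvature $R^0$, and then \eqref{Seq} shows that its curvature jet is $\rho^0$.

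Thus a natural tensor $N$, evaluated on $M^0$, is the invariant tensor field given by $N^0$. In particular $M^0$ is critical. By \eqref{surj} every $q\in\Q$ is a natural tensor of $M^0$, and so it is critical by Lemma~\ref{redef}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Apply Proposition~\ref{modelprop} to this model. In case (a), $\rho^0$ is a jet of constant curvature, because invariants separate closed orbits. Then $H=\OO$, and the scalar invariants are those of a flat metric or of a multiple of a round metric. In case (b) they are those of $c\,q_0$. In both cases the factor is real, since the scalar curvature is real. Also in both cases, the metric is the only $H$-invariant symmetric form up to scale. So trace-free natural symmetric $2$-tensors are negligible, and hence nilpotent.
\end{proof}

We record two consequences of the proof:
\begin{equation}\label{irred}
\begin{gathered}
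\text{$V_\C$ has no non-degenerate $H$-invariant subspace other than $0$ and $V_\C$,}\\
\text{and $\h$ annihilates no non-zero vector.}
\end{gathered}
\end{equation}
For the second, note that the vectors annihilated by $\h$ form a non-degenerate invariant subspace. If it were not zero, then $\h=0$ and we would be in case (b). But then the metric of $M^0$ is bi-invariant, so $\ad\g$ annihilates $\rho^0$, which contradicts $\h=0$.

\subsection{Lorentzian signature and the proof of Theorem~\ref{thmA}}\label{lorsec}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $x\in M$. A compact subalgebra of $\so(V)$ annihilates a timelike vector. So by Lemma~\ref{lorlimit} and \eqref{irred} there is an aligned line $L$ at $x$, and we take for $\rho^0$ the weight zero part of $\rho$. Negligible tensors then have negative order.

Let $U\subset V$ be the span of the aligned lines of $\rho^0$. It contains $e_\pm$, so it is Lorentzian of dimension $d\ge2$. It is invariant under the real stabiliser of $\rho^0$, so $U_\C$ is $\h$-invariant, and $\so(U)\subset\h$ by (B4). For $a\in H$ the space $aU_\C$ is non-degenerate and $\h$-invariant. Being $\so(U)$-invariant, it is the sum of its intersections with $U_\C$ and $U_\C^\perp$. The first intersection is non-degenerate and $\so(U)$-invariant, and hence is $0$ or $U_\C$. So the translates of $U_\C$ are equal or orthogonal, and \eqref{irred} gives
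\[
V_\C=U_1\oplus\dots\oplus U_k,\qquad U_1=U_\C,\qquad\h=\so(U_1)\oplus\dots\oplus\so(U_k).
\]
Complex conjugation permutes the $U_i$. It preserves each of them, because $U^\perp$ is Euclidean.

The tensor $S$ lies in the sum of the $U_l\otimes U_i\otimes U_j$ with $i\neq j$. In each summand some factor occurs exactly once, so there are no $\h$-invariant elements, and $S=0$. Hence $M^0$ is locally symmetric with holonomy algebra in $\h$. It is therefore a product of factors tangent to the $U_i$. These have isotropy $\so(U_i)$ and so have constant curvature, and the curvatures have a common value $\kappa$ since $M^0$ is Einstein. If $\kappa=0$, then $\rho^0=0$ and $k=1$. Thus $\rho^0$ is the curvature jet of $X(\kappa,d,k)$, and $H=\mathrm O(d,\C)^k\rtimes\mathfrak S_k$. The numbers $\kappa,d,k$ do not depend on $x$, since the scalar invariants determine the orbit of $\rho^0$. This proves (2). It also proves (1), because the Riemannian product has the same complexification as $X(\kappa,d,k)$.

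For (3), let $M^*$ be the open set on which some negligible tensor is non-zero. In the interior of its complement $g$ is locally isometric to $X(\kappa,d,k)$, which is degenerate Kundt by \eqref{spaceform}. On $M^*$ the aligned line $L$ is unique by (B4), and hence continuous. Let $-s(x)<0$ be the largest order of a negligible tensor at $x\in M^*$. The function $s$ is upper semicontinuous, so it is locally constant on a dense open subset of $M^*$.

Near a point of this subset choose a negligible $N$ with $N_{-s}\ne0$, where the subscript denotes the weight. In a smooth Witt frame write $L=\exp(\nu)\R e_-$, where $\nu$ is a continuous $\so_+$-valued function that vanishes at the given point. The equation $(\exp(-\nu)N)_{1-s}=0$ has injective derivative with respect to $\nu$ by (B3). So $L$ is smooth by the implicit function theorem.

Now take a Witt frame with $e_-\in L$, and let $\omega_+$ be the $\so_+$-part of the connection form. By Proposition~\ref{derprop} and the choice of $s$, the tensor $\nabla N$ has order $\le-s$. For $X\in L^\perp$ we obtain
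\[
0=(\nabla_XN)_{1-s}=\omega_+(X)\cdot N_{-s},
\]
so $\omega_+(X)=0$ by (B3). Hence $L^\perp$ is auto-parallel, and a local submersion that defines its leaves is a Kundt function.
\end{proof}

For Weyl types III and N, the step from alignment to the Kundt property is contained in \cite{AW}.

\subsection{The splitting of the tangent bundle}\label{splitsec}
Let $g$ be critical and Lorentzian with $k\ge2$. We work on a small open set on which $g$ is degenerate Kundt, with $L=\R\xi$. Since $S=0$, the derivative of every natural tensor has negative order. Our aim is to extend the projections $\pi_i^0$ onto the $U_i$ to tensor fields. These cannot be natural, as $H$ permutes the $U_i$.

The operator $\mathring R^0$ has the eigenvalues $(d-1)\kappa$, $-\kappa$ and $0$, and the eigenspace for the first is spanned by the $\pi^0_i$. Let $\Pi$ be the spectral projection of $\mathring R$ for this eigenvalue. It is a polynomial in $\mathring R$ with constant coefficients, and hence natural. As $\mathring R$ preserves the filtration, the image $\mathcal P$ of $\Pi$ consists of tensors of order $\le0$, and taking weight zero parts maps it isomorphically onto the span of the $\pi_i^0$. Let $P_i\in\mathcal P$ correspond to $\pi_i^0$. The product $\frac12\Pi(PP'+P'P)$ makes $\mathcal P$ a smooth bundle of algebras isomorphic to $\R^k$. The $P_i$ are its primitive idempotents, so they are smooth after a suitable numbering.

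Let $Q_i$ be the spectral projection of $P_i$ for the eigenvalue $1$; it is a fixed polynomial in $P_i$. For $i\ge2$ its image $\T_i$ lies in $L^\perp$ and agrees with $U_i\cap V$ modulo $L$. So $\T_2,\dots,\T_k$ are spacelike and mutually orthogonal. Let $\T_1\supset L$ be their orthogonal complement, and let $\pi_i$ be the orthogonal projection onto $\T_i$.

An \emph{expression} $t=t(P_1,\dots,P_k)$ is a tensor field obtained from the $P_i$ and from natural tensors by sums, products and contractions. For $\sigma\in\mathfrak S_k$ let $t^\sigma=t(P_{\sigma1},\dots,P_{\sigma k})$.

\begin{lemma}\label{expr}
The derivative of an expression is an expression of negative order. If an expression $t$ is a symmetric $2$-tensor of negative order, then $\sum_{\sigma1=1}Q_1t^\sigma Q_1$ is a natural tensor.
\end{lemma}
\begin{proof}
The tensor $\sum_{\sigma\in\mathfrak S_k}P_{\sigma i_1}\otimes\dots\otimes P_{\sigma i_r}$ has $H$-invariant weight zero part. By \eqref{surj} this part is $N^0$ for a natural $N$, and then the tensor equals $\Pi^{\otimes r}N$. So $\sum_{\sigma\in\mathfrak S_k}t^\sigma$ is natural for every expression $t$.

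In particular $C=\sum_jP_j\otimes P_j\otimes P_j$ is natural. Since $\langle P_i,P_j\rangle=d\,\delta_{ij}$, contracting the last two factors of $\nabla C$ with $P_i\otimes P_i$ gives $d^2\nabla P_i$. This proves the first claim.

If $t$ has negative order, then so do all $t^\sigma$, because $\mathfrak S_k\subset H$. By (B2) they vanish on $L^\perp\times L^\perp$. So in the natural tensor $\sum_{\sigma\in\mathfrak S_k}Q_{\sigma1}t^\sigma Q_{\sigma1}$ all summands with $\sigma1\ne1$ are zero.
\end{proof}

For $i\ge2$ we define an expression of negative order by
\[
B^i(X,Y,Z)=\langle(\nabla_X\pi_i)\pi_iZ,Y\rangle .
\]
If $Z$ is a section of $\T_i$, this is $\langle(\Id-\pi_i)\nabla_XZ,Y\rangle$.

\begin{lemma}\label{product}
Suppose that $B^i=\dd u\otimes\dd u\otimes y_i$ with $1$-forms $y_i$, for all $i\ge2$. Then locally $M=M_1\times\dots\times M_k$ with $TM_i=\T_i$, and $g$ has the form \eqref{form} for some function $f$ that vanishes on one leaf of $\T_1$. The metrics $g_2,\dots,g_k$ have constant curvature $\kappa$. The curvature of each leaf of $\T_1$ is the restriction of $R$, and $u$ is a Kundt function for each leaf. For vector fields $X$ on $M_1$ and $Z$ on $M_i$, $i\geq 2$,
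\begin{equation}\label{mixed}
\nabla_XZ=\nabla_ZX=\tfrac12Z(f)\,\dd u(X)\,\xi .
\end{equation}
\end{lemma}
\begin{proof}
For $i\ge2$ and sections $X,Y$ of $\T_i^\perp$ and $Z$ of $\T_i$, we have
\[
\langle\nabla_XY,Z\rangle=-y_i(Z)\,\dd u(X)\,\dd u(Y).
\]
This is symmetric in $X$ and $Y$, so $\T_i^\perp$ is integrable. Moreover $\T_i$ is parallel along $L^\perp$, so $\T_i$ and $\T_1^\perp$ are auto-parallel. This gives the local product, and it shows that the metric on $\T_i$ depends only on the point of $M_i$. Its curvature is $\kappa$ because $\T_i\subset L^\perp$.

The function $u$ depends only on the point of $M_1$. For vector fields $X,Y$ on $M_1$ and $Z$ on $M_i$ we get $Z\langle X,Y\rangle=2y_i(Z)\,\dd u(X)\,\dd u(Y)$. Integrating from one leaf of $\T_1$ gives \eqref{form} with $y_i(Z)=\frac12Z(f)$, and \eqref{mixed} follows. Note that $\xi$ is also the $g_1$-gradient of $u$. The second fundamental form of the leaves of $\T_1$ is a multiple of $\dd u^2$, so it does not contribute to the Gauss equation, and the leaves inherit the Kundt property.
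\end{proof}

\subsection{The proof of Theorem~\ref{thmB}}
It is clear that (2) implies (1).

\begin{proof}[Proof that (1) implies (2)]
Let $T$ be a natural symmetric $2$-tensor. By Section~\ref{lorsec}, at every point $X=\dv T$ and $\nabla X$ have negative order. So $\dv(X\otimes X)$ has order $\le-2$, and it vanishes by (B2). By universality $X\otimes X$ is a multiple of $g$, which forces $X=0$. Hence $T$ is a multiple of $g$, and the factor is constant.
\end{proof}

\begin{proof}[Proof that (2) implies (3)]
If $k=1$, then by Theorem~\ref{thmA} the metric is a $\kappa$-wave near every point of a dense open set, and $\Phi_0=\Phi_2=0$ by Proposition~\ref{weylprop}.

Let $k\ge2$. The natural tensor $\sum_iQ_i$ equals $\Id$ by (2), so $Q_1=\pi_1$. Together with (2), Lemma~\ref{expr} gives the following principle.
\begin{quote}
$(*)$ An expression of negative order vanishes if it is a section of $\mathrm{Sym}^2\T_1$ and does not depend on the numbering of $P_2,\dots,P_k$.
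\end{quote}
Let $Z$ run through orthonormal bases of $\T_2,\dots,\T_k$. For $Z\in\T_i$, by (B1) and (B2),
\[
B_Z:=B^i(.,.,Z)=\xi\otimes p_Z+q_Z\otimes\xi+y_i(Z)\,\xi\otimes\xi,\qquad p_Z,q_Z\in V_0 .
\]
Applying $(*)$ to
\[
\sum_Z(B_ZB_Z^*+B_Z^*B_Z)=\sum_Z\big(|p_Z|^2+|q_Z|^2\big)\,\xi\otimes\xi
\]
gives $p_Z=q_Z=0$. So Lemma~\ref{product} applies, and $B^i=\frac12\dd u\otimes\dd u\otimes\dd_if$, where $\dd_i$ is the differential along $M_i$.

We have $\nabla_\xi\xi=0$ and $\dv\xi=0$, and \eqref{mixed} gives $\nabla_\xi Z=\nabla_Z\xi=0$ for vector fields $Z$ on $M_i$. Hence the divergence of $B^i$ in its first slot is $\frac12\dd u\otimes\dd_i(\xi f)$. By $(*)$ we get $\sum_i|\dd_i(\xi f)|^2\dd u^2=0$. As $f$ vanishes on one leaf, $\xi(f)=0$. Taking derivatives of $B^i$ and traces over $\T_i$ shows that $(\Delta_i^{\,j}f)\,\dd u^2$ is an expression for every $j\ge1$. So $(*)$ gives the third equation in \eqref{feq}.

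Finally, let $W$ be the difference between the curvature of the leaves of $\T_1$ and the tensor $R_\kappa$ of their metric. By Lemma~\ref{product} it is an expression of negative order, and so is its derivative along the leaves. By $(*)$, the Ricci contraction of $W$ and the tensors $\Phi_0$ and $\Phi_2$ of the leaves vanish. So $g_1$ is a $\kappa$-wave with $\Phi_0=\Phi_2=0$, and $g_1+f\,\dd u^2$ is Einstein on each leaf. By Lemma~\ref{wave}, the latter is the second equation in \eqref{feq}.
\end{proof}

\begin{proof}[Proof that (3) implies (2)]
Let $T$ be a natural symmetric $2$-tensor. Its value on $X(\kappa,d,k)$ is invariant under $\mathrm O(d,\C)^k\rtimes\mathfrak S_k$. After subtracting a constant multiple of the metric we may therefore assume that this value is zero. By continuity it suffices to show that $T$ vanishes for the metric \eqref{form}.

Let $h=f\,\dd u^2$, let $W$ be the Weyl tensor of $g_1$, and let $\nabla$ now be the Levi-Civita connection of the product $g_1+\dots+g_k$. As $h^2=0$, the inverse of $g$ is affine in $h$. So $T(g)$ is a finite sum of contractions of products of the tensors $g_i$, $\nabla^jW$ and $\nabla^jh$. By Lemma~\ref{wave} these have order at most $0$, $-1$ and $-2$. The terms that contain neither $W$ nor $h$ add up to zero by our normalisation. The terms that contain $W$ but not $h$ vanish by Proposition~\ref{weylprop}. The terms that contain $h$ and a further factor $W$ or $h$ vanish by (B2).

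The remaining terms are linear in $h$ and are multiples of $\dd u^2$. So their free indices belong to $M_1$, and all derivatives along $M_2,\dots,M_k$ are contracted. Derivatives along different factors commute. On a space form, a complete contraction of derivatives of a function is a polynomial in the Laplacian. Commuting derivatives along $M_1$ produces terms with $W$, which vanish, and terms with fewer derivatives. As $h$ is trace-free and divergence-free, the derivatives along $M_1$ therefore reduce to a polynomial in $\Box_1$. Hence
\[
T(g)=P(\Box_1,\Delta_2,\dots,\Delta_k)\,h,
\]
where the polynomial $P$ depends only on $T,\kappa,d,k$ and is symmetric in its last $k-1$ variables. The power sums generate the symmetric polynomials, so \eqref{feq} gives $T(g)=P(2\kappa,0,\dots,0)\,h$.

To find this constant, let $g_1$ be a space form \eqref{spaceform} with $c=0$, and let $f=\varphi^2$. Then $g_1+h$ is the space form with $c=1$. So \eqref{feq} holds, and $T(g)=0$ although $h\neq0$. Hence $P(2\kappa,0,\dots,0)=0$.
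\end{proof}

If $g$ is critical with $k=1$, then (2) follows from Theorem~\ref{thmA} and Proposition~\ref{weylprop}. For the last statement of Theorem~\ref{thmB} it remains to treat $d=k=2$.

\subsection{The $4$-dimensional case}

\begin{proposition}
A critical Lorentzian metric with $d=k=2$ satisfies condition (3) of Theorem~\ref{thmB}.
\end{proposition}
\begin{proof}
We use the setting of Section~\ref{splitsec} and Witt frames with $e_-=\xi$. In dimension four, the Weyl tensors of weight $-1$ form a plane, which equals $\so_-\cdot R^0$. So at each point we can choose $e_+$ such that $R-R^0$ has order $\le-2$. Then $P_2=\Pi\pi_2^0$ differs from $\pi^0_2$ by a multiple of $\xi\otimes\xi$, and hence $\pi_i=\pi_i^0$. Thus
\[
R=\pm\kappa\,(\omega_2\otimes\omega_2-\omega_1\otimes\omega_1)+W',
\]
where $\omega_i$ is the area form of $\T_i$ and $W'$ has order $\le-2$.

Since $B^2$ has negative order and $V_0=\T_2$, we have $\nabla_XZ\in\T_2+L$ for all $X$ and all sections $Z$ of $\T_2$. It follows that $L$ is parallel. So $\nabla\dd u$ is a multiple of $\dd u^2$, and $\nabla_XW'$ has order $\le-2$ for all $X$. Define a bilinear form $A$ on $\T_2$ by $\pi_1\nabla_ZZ'=A(Z,Z')\xi$.

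Take the second Bianchi identity for $e_+,e_1,e_2$ and evaluate it on the pairs $(e_-,e_+)$ and $(e_1,e_2)$. The tensor $W'$ does not contribute, and we obtain $\dd\omega_i(e_+,e_1,e_2)=0$ for $i=1,2$. These equations say that $A$ is symmetric and trace-free. So $\T_2$ is integrable, with leaves of curvature $\kappa$. As $\langle R(e_1,e_2)Z,e_+\rangle=0$ for $Z\in\T_2$, the form $A$ is a Codazzi tensor on each leaf. It is therefore the real part of a holomorphic quadratic differential, and where $A\ne0$ we have
\begin{equation}\label{liouville}
\Delta_2\log|A|^2=4\kappa .
\end{equation}

Let $h=F\,\dd u^2$ with $\xi(F)=0$. Then $\nabla_\xi h=0$, so that
\[
\Box h=(\Delta_2F)\,\dd u^2+R(\xi,e_+)\cdot h=(\Delta_2F)\,\dd u^2+2\kappa h .
\]
Also $\mathring Rh=-\kappa h$. By \eqref{dricTT}, the linearised Einstein equation for $h$ is $\Delta_2F=0$. We apply this to $h=|A|^2\dd u^2$. This tensor is a contraction of $B^2\otimes B^2$, so it is natural by Lemma~\ref{expr}. It is divergence-free by (B2), which means that $\xi|A|^2=0$. Lemma~\ref{redef} now gives $\Delta_2|A|^2=0$.

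Where $A\ne0$, the function $\psi=\log|A|^2$ on a leaf thus satisfies $\Delta_2\psi=4\kappa$ and $|\dd\psi|^2=-4\kappa$, by \eqref{liouville}. Its Hessian has the eigenvalues $0$ and $4\kappa$, and Bochner's formula gives
\[
0=|\nabla\dd\psi|^2+\kappa|\dd\psi|^2=12\kappa^2 .
\]
This is impossible. So $A=0$, and Lemma~\ref{product} applies.

The metric $g_1$ has constant curvature $\kappa$. By \eqref{mixed}, a vector field $Z$ on $M_2$ satisfies $\frac12Z(\xi f)=\langle R(\xi,e_+)Z,e_+\rangle=0$. Hence $\xi(f)=0$. Both $g_1+g_2$ and $g=g_1+g_2+f\,\dd u^2$ are Einstein, and the terms of $\Ric(g)$ that are non-linear in $f$ vanish by (B2). So the computation of $\Box h$ above, applied to $g_1+g_2$, gives the other two equations in \eqref{feq}.
\end{proof}

This completes the proof of Theorem~\ref{thmB}. In dimension four $\Phi_0$ is a multiple of the metric for every Weyl tensor, so it vanishes for every $\kappa$-wave. Hence the critical Lorentzian metrics in this dimension are, locally on a dense open set, the $\kappa$-waves with $\Phi_2=0$ and the metrics
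\[
2\,\dd u\,\dd v+\big(\kappa v^2+f(u,y)\big)\dd u^2+g_2,
\]
where $g_2$ is a surface metric of constant curvature $\kappa$ and $f$ is harmonic in $y$.

\end{document}
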